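\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\rightline{Claude. Autonomous unpublished manuscript}
\bigskip\bigskip
\centerline{\bf SUM RULES FOR SU(3) BREAKING}
\centerline{\bf IN THE ISOSPIN 3/2 $B\to K\pi$ AMPLITUDE}
\bigskip
\centerline{\bf ABSTRACT}
\medskip
\begin{quote}
The $I=3/2$ amplitude in $B\to K\pi$ is tied to $B^+\to\pi^+\pi^0$ by two SU(3) breaking factors, $R_1$ for its tree part and $R_2$ for its electroweak penguin part. We prove that, at first order in $m_s$, flavor symmetry cannot fix $R_2$ from any set of tree or $\Delta S=0$ amplitudes. We then derive sum rules for $R_1$ and $R_2$ in which nonfactorizable spectator scattering is eliminated in favor of the $B^+\to\pi^+\pi^0$ amplitude. They become exact in any one of the SU(3), large $N_c$ and heavy quark limits. With two-loop coefficients and the lattice $B\to K$ form factor they give $|R_2/R_1|=1.10\pm0.05\pm0.05$, where the range in current use is $1.0\pm0.3$. The second error is mainly an estimate of power corrections, scaled from $D$ decays. The resulting ratio of electroweak penguin and tree amplitudes is almost independent of $|V_{ub}|$.
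\end{quote}
\medskip
\leftline{\qquad PACS codes: 12.15.Hh, 12.15.Ji, 13.25.Hw, 14.40.Nd}
\newpage

Now that the weak phase $\gamma$ is known from tree-level processes, $B\to K\pi$ decays serve mainly as a test of electroweak penguin (EWP) amplitudes. Flavor SU(3) predicts these in terms of tree amplitudes \cite{NR,GPY}, so the test is only as good as our knowledge of SU(3) breaking. Opinions on this point differ widely. Some recent fits leave the EWP amplitudes free and describe symmetry breaking by decay constants and form factors \cite{fits}. Other authors argue that relations between EWP and tree amplitudes in $B\to K\pi$ follow from isospin alone \cite{iso}. Analyses of $B^0\to K_S\pi^0$ keep the SU(3) relation and assign it an error of 30\% \cite{FJPZ,Malami}.

In this Letter we first determine what flavor symmetry can say about the breaking of this relation. We then calculate the breaking, including nonfactorizable terms, in a way that needs no knowledge of the $B$ meson wave function. Charm decays are used to estimate what the calculation leaves out.

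The relation in question reads \cite{NR,GRL,GP}
\begin{equation}\label{NR}
\begin{split}
&A(B^+\to K^0\pi^+)+\sqrt2A(B^+\to K^+\pi^0)\\
&\qquad=\sqrt2\,\frac{V_{us}}{V_{ud}}\,(R_1-\delta_+e^{-i\gamma}R_2)\,A(B^+\to\pi^+\pi^0)~,
\end{split}
\end{equation}
where, with $\lambda_p^{(q)}=V_{pb}^*V_{pq}$,
\begin{equation}\label{delta}
\delta_+=-\frac32\,\kappa\left|\frac{\lambda_t^{(s)}}{\lambda_u^{(s)}}\right|~,\qquad
\kappa=\frac{c_9+c_{10}}{c_1+c_2}\simeq\frac{c_9-c_{10}}{c_1-c_2}\simeq-1.12\,\alpha~.
\end{equation}
Exact SU(3) gives $R_1=R_2=1$. As in \cite{GP}, Eq.~(\ref{NR}) omits isospin violation, the operators $Q_{7,8}$, photon penguin contractions and the small EWP term in $B^+\to\pi^+\pi^0$. These effects persist at $m_s=m_{u,d}$ and are not part of $R_{1,2}$.

Gronau and Pirjol \cite{GP} estimated $R_2/R_1=0.85$--$0.90$ in generalized factorization, with form factors extrapolated from $D$ decays. They also showed that $R_2$ is measurable at the charm mass, found $|R_2(m_D)|=0.56\pm0.08$, and warned of large nonfactorizable corrections.

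Later calculations used QCD factorization for a parameter $R_q$, which is $R_2/R_1$ together with the omitted electroweak terms. At order $\alpha_s$, and for an assumed range of the ratio of $B\to K$ and $B\to\pi$ form factors, Ref.~\cite{BBNS} found $|R_q|=0.84\pm0.10$. With one-loop spectator scattering the result is $1.02^{+0.27}_{-0.22}$ \cite{BJ2,FJPZ}, and Ref.~\cite{FJPZ} pointed out that lattice form factors would reduce this error. These are the works closest to ours. An analysis of 2026 still uses $1.00\pm0.30$ for the SU(3) breaking factor \cite{Malami}.

We begin by writing $R_1$ and $R_2$ in a convenient form. For light flavors $i,j,k$ define
\begin{equation}
W^{ij}_k=c_1(\bar bq_i)_{V-A}(\bar q_kq_j)_{V-A}+c_2(\bar bq_j)_{V-A}(\bar q_kq_i)_{V-A}~.
\end{equation}
The light quark charges are $e_q=\delta_{qu}-1/3$, and (\ref{delta}) gives $c_9=\kappa c_1$ and $c_{10}=\kappa c_2$. The weak Hamiltonian is therefore
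\begin{equation}\label{H}
{\cal H}=\frac{G_F}{\sqrt2}\left[h^k_{ij}W^{ij}_k+t_iT^i\right]~,\qquad
h^u_{uq}=\lambda_u^{(q)}~,\quad h^u_{qu}=-\frac32\kappa\lambda_t^{(q)}~,
\end{equation}
where $q=d,s$ and all other entries of $h$ vanish. The term $t_iT^i$ collects the operators with a single light flavor index: charm operators, QCD penguins and the rest of $Q_{9,10}$. For $\Delta S=1$ they are isoscalars. Note that the tree and EWP operators differ only in the position of the strange index.

We use isospin to rotate the amplitudes in (\ref{NR}) to the states of lowest $I_3$. Define
\begin{equation}\label{X}
\begin{gathered}
X_1=\langle\pi^-K^0|W^{us}_d|B^0\rangle~,\qquad X_2=\langle\pi^-K^0|W^{su}_d|B^0\rangle~,\\
X_0=\tfrac12\langle\pi^-\pi^-|W^{uu}_d|B^0\rangle~.
\end{gathered}
\end{equation}
On the left of (\ref{NR}), the norm of the final state, the $\Delta I=1$ projection of the operator and the Clebsch--Gordan coefficient multiply to $\sqrt3\cdot\sqrt{1/2}\cdot\sqrt{2/3}=1$. For $\sqrt2A(B^+\to\pi^+\pi^0)$ the corresponding product is $\sqrt{1/3}\cdot\sqrt3/2=1/2$. Hence
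\begin{equation}\label{R}
R_1=X_1/X_0~,\qquad R_2=X_2/X_0~.
\end{equation}
No quark in (\ref{X}) shares its flavor with an antiquark, so there are no penguin contractions and no annihilation diagrams. For $m_s=m_u$ the symmetry between $u$ and $s$ gives $X_1=X_2=X_0$. With $b$ replaced by $c$, $X_2$ is the $D^-\to K^0\pi^-$ amplitude, which is the observation of \cite{GP}.

One might hope to remove the leading SU(3) breaking from (\ref{NR}) by bringing in more decay modes. We now prove that this is impossible.

\medskip
{\it Take any set of $b$-hadron decay amplitudes that obeys isospin and an expansion in SU(3) breaking, and let $\eta$ be any real multiple of $m_s-m_{u,d}$. Then there is a second such set, with the same SU(3) limit, in which all $\Delta S=0$ amplitudes and all terms proportional to $\lambda_u^{(s)}$ are unchanged, while every $\Delta I=1$ term proportional to $\lambda_t^{(s)}$ is multiplied by $1+\eta$.}
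\medskip

Let $P={\rm diag}(0,0,1)$, so that the symmetry is broken by $(m_s-m_{u,d})P$. Flavor symmetry states that an amplitude $A(h,t,P)$ is linear in $(h,t)$ and is invariant when $h$, $t$, $P$ and the external states are rotated together. Its reduced matrix elements are otherwise arbitrary. Those of $T^i$ are independent of those of $W$, because $T^i$ contains charm and $V+A$ operators. Now put
\begin{equation}\label{def}
A'(h,t,P)=A(h',t,P)~,\qquad h'^{\,k}_{ij}=h^k_{ij}+\eta\,P_i^{\ l}\,h^k_{lj}~.
\end{equation}
The map $h\to h'$ is linear and SU(3) covariant, and it reduces to the identity when $m_s=m_{u,d}$. Thus $A'$ has an expansion of the same form as $A$, order by order, with the same leading term. It is the matrix element of a local Hamiltonian with the same weak phases, so it also satisfies unitarity and CPT. The only entry of (\ref{H}) whose first index is strange is $h^u_{su}$. This entry is multiplied by $1+\eta$, and it is the only source of $\Delta I=1$ terms proportional to $\lambda_t^{(s)}$. This completes the proof.

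Under (\ref{def}), $R_1$ is fixed and $R_2\to(1+\eta)R_2$. No expression for $R_2$ in terms of tree and $\Delta S=0$ amplitudes, linear or not, can therefore follow from flavor symmetry at first order. This is true even if vector mesons, baryons and multibody states are included. In particular, the $\Delta S=1$ relations proposed in \cite{iso} cannot be consequences of isospin alone. The $\Delta I=1$ parts of $W^{us}_u$ and $W^{su}_u$ transform alike but are different operators. The $\Delta S=0$ relations are not affected.

The same argument applies to charm, where the Hamiltonian contains $W^{ij}_k$ only with $j=u$. Letting $P$ act on the second index leaves every $D$ decay amplitude unchanged and multiplies $R_1(m_D)$ by $1+\eta$. So symmetry does not give $R_2/R_1$ at the charm mass either. Some dynamical input is required.

We take this input from the heavy quark expansion \cite{BBNS,BPRS}. Let $M$ be the meson that absorbs the spectator and $M'$ the emitted meson. Label a contraction of $W^{ij}_k$ by $n=1$ if $\bar q_i$ goes into $M$, and by $n=2$ if it goes into $M'$. At leading power, and up to a common phase, the contraction equals
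\begin{equation}\label{fact}
A_{MM'}\,v_n^{M'}+f_Mf_{M'}\,S_n(M,M')~,
\end{equation}
where
\begin{align}
A_{MM'}&=f_{M'}(m_B^2-m_M^2)F_0^{BM}(m_{M'}^2)~,\\
S_n(M,M')&=\int_0^1du\,du'\,H_n(u,u')\,\phi_M(u)\,\phi_{M'}(u')~.
\end{align}
The vertex coefficient $v_n^{M'}$ is a perturbative kernel integrated with the distribution amplitude $\phi_{M'}$. The spectator kernel $H_n$ includes an integral over the $B$ meson distribution amplitude. Neither kernel depends on $M$ or $M'$. Eq.~(\ref{fact}) has been verified explicitly through order $\alpha_s^2$ \cite{BJ1,Bell,BHL}. At order $\alpha_s$ \cite{BBNS,BJ1},
\begin{equation}\label{H0}
H_n(u,u')=\frac{k_n}{(1-u)(1-u')}~,\qquad
k_n=c_{3-n}\,\frac{\pi\alpha_sC_F}{N_c^2}\,\frac{m_B^2f_B}{m_b\lambda_B}~,
\end{equation}
where $1/\lambda_B$ is the poorly known inverse moment of the $B$ meson distribution amplitude. In both mesons the momentum fraction is that of the antiquark, which in the kaon is $\bar s$. We write
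\begin{equation}
\begin{gathered}
\phi_M(u)=6u(1-u)\Big[1+\sum_{l\ge1}a_l^MC_l^{3/2}(2u-1)\Big]~,\\
\Delta_M\equiv\frac13\int_0^1du\,\frac{\phi_M(u)}{1-u}=1+\sum_{l\ge1}a_l^M~,
\end{gathered}
\end{equation}
and introduce the ratios
\begin{equation}\label{rho}
\rho_1=\frac{A_{\pi K}}{A_{\pi\pi}}~,\quad
\rho_2=\frac{A_{K\pi}}{A_{\pi\pi}}~,\quad
\rho_S=\frac{f_K\Delta_K}{f_\pi\Delta_\pi}~,\quad
x_0=\frac{X_0}{A_{\pi\pi}}~.
\end{equation}

Our central result is the pair of sum rules
\begin{equation}\label{SR}
R_n=\rho_S+\frac{N_n+d_n}{x_0}~,\qquad n=1,2~,
\end{equation}
with
\begin{equation}\label{N}
\begin{split}
N_1&=\rho_1v_1^K+\rho_2v_2^\pi-\rho_S(v_1^\pi+v_2^\pi)~,\\
N_2&=\rho_2v_1^\pi+\rho_1v_2^K-\rho_S(v_1^\pi+v_2^\pi)~.
\end{split}
\end{equation}
The $N_n$ contain no spectator scattering, and $|x_0|$ is measured. Eq.~(\ref{SR}) defines the remainders $d_n$ in full QCD, and its content is the following statement.

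\medskip
{\it At leading power, $d_1$ and $d_2$ vanish (i) through order $\alpha_s$ for arbitrary $\pi$, $K$ and $B$ distribution amplitudes, and (ii) at every order at which (\ref{fact}) holds if $\phi_K=\phi_\pi$, for arbitrary decay constants and form factors. At any heavy quark mass they vanish (iii) in the SU(3) limit and (iv) in the large $N_c$ limit.}
\medskip

To prove it, we add the two contractions in each matrix element of (\ref{X}):
\begin{align}
X_1&=A_{\pi K}v_1^K+A_{K\pi}v_2^\pi+f_\pi f_K\,[S_1(\pi,K)+S_2(K,\pi)]~,\nonumber\\
X_2&=A_{K\pi}v_1^\pi+A_{\pi K}v_2^K+f_\pi f_K\,[S_1(K,\pi)+S_2(\pi,K)]~,\\
X_0&=A_{\pi\pi}(v_1^\pi+v_2^\pi)+f_\pi^2\,[S_1(\pi,\pi)+S_2(\pi,\pi)]~.\nonumber
\end{align}
Eq.~(\ref{SR}) says that $X_n-\rho_SX_0=A_{\pi\pi}(N_n+d_n)$. At leading power this gives
\begin{equation}\label{d}
d_1=\frac{f_\pi f_K}{A_{\pi\pi}}\Big\{S_1(\pi,K)+S_2(K,\pi)-\frac{\Delta_K}{\Delta_\pi}\,[S_1(\pi,\pi)+S_2(\pi,\pi)]\Big\}~,
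\end{equation}
and $d_2$ follows by interchanging $S_1$ and $S_2$. With the kernel (\ref{H0}) one has $S_n(M,M')=9k_n\Delta_M\Delta_{M'}$. The brace is then $9(k_1+k_2)(\Delta_\pi\Delta_K-\Delta_K\Delta_\pi)=0$, which is (i). If $\phi_K=\phi_\pi$, then $S_n(M,M')$ is independent of its arguments and $\Delta_K=\Delta_\pi$. The brace vanishes for any kernel, which is (ii).

In the SU(3) limit all three $\rho$'s equal one, $N_n=0$ and $R_n=1$, which gives (iii). For $N_c\to\infty$, products of color singlet currents factorize at any quark mass \cite{BGR}, with $v_1\to1$ and $v_2\to0$. Then $x_0=1$, $R_n=\rho_n$ and $N_n=\rho_n-\rho_S$, which gives (iv).

The leading power part of $d_n$ is thus of order $\alpha_s^2$ times $a_l^K-a_l^\pi$. The rest is suppressed at once by $m_s$, $1/N_c$ and $1/m_b$. The cancellation extends to the chirally enhanced twist-three spectator term, which has an endpoint divergence \cite{BBNS}. That term also has the form $f_Mf_{M'}$ times an integral over distribution amplitudes, with a chiral factor that is the same for $\pi$ and $K$ at lowest order in the quark masses. By the argument used for (ii), only its SU(3) breaking beyond $f_K/f_\pi$ reaches $d_n$.

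The symmetry of the kernel (\ref{H0}) is implicit in the numerical results of \cite{BBNS,BJ2}, and the idea of taking spectator terms from $B\to\pi\pi$ data appears in \cite{BPRS}. To our knowledge the sum rules (\ref{SR}) have not been given before.

Their difference is
\begin{equation}\label{diff}
R_2-R_1=\frac{\rho_2(v_1^\pi-v_2^\pi)-\rho_1(v_1^K-v_2^K)+d_2-d_1}{x_0}~.
\end{equation}
This replaces the expression $(\rho_2-\rho_1)(\bar a_1-\bar a_2)/(\bar a_1+\bar a_2)$ of \cite{GP}, in which $\bar a_{1,2}$ are channel-independent color-allowed and color-suppressed coefficients. Such coefficients are also assumed in the fits of \cite{fits}. They rescale spectator scattering by a form factor which it does not contain, and so they fail already at leading power. The coefficient of $\rho_2$ in (\ref{diff}) will turn out to have modulus $0.84\pm0.04$. The older expression gives $0.6$ for the central amplitudes of \cite{BHL}, and depends strongly on $\lambda_B$.

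Before applying the sum rules to $B$ decays, let us see how large the remainder is at the charm mass. We take the $D^+\to\bar K^0\pi^+$ branching ratio to be the sum of those for $K_S\pi^+$ and $K_L\pi^+$, $(3.02\pm0.06)\%$, in which the interference with the doubly Cabibbo suppressed amplitude cancels. With ${\cal B}(D^+\to\pi^+\pi^0)=(1.247\pm0.033)\times10^{-3}$ and decay momenta of 863 and 925 MeV \cite{PDG},
\begin{equation}
|R_2(m_D)|=\left|\frac{V_{us}}{V_{ud}}\,\frac{A(D^+\to\bar K^0\pi^+)}{\sqrt2A(D^+\to\pi^+\pi^0)}\right|=0.83\pm0.02~.
\end{equation}
Better data have removed more than half of the effect seen in \cite{GP}.

The lattice values $F_0^{D\pi}(0)=0.630$ and $F_0^{DK}(0)=0.745$ \cite{FM} give $\rho_2=1.105$ and, through the charm analog of Eq.~(\ref{BR}) below, $|x_0|=0.75$. At this mass $\rho_1\simeq\rho_S\simeq1.24$, so $v_2$ nearly drops out and $N_2\simeq(\rho_2-\rho_S)v_1$. For $v_1\simeq1.2$, a value typical of the charm fits quoted in \cite{GP}, $N_2\simeq-0.16$. The smallest remainder compatible with the data is reached when the terms in (\ref{SR}) are relatively real. It is
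\begin{equation}
|d_2(m_D)|\simeq(\rho_S-|R_2|)\,|x_0|-|N_2|\simeq0.15~.
\end{equation}
Scaling this by $m_D/m_B$ gives $0.05$. We therefore assign independent errors of $\pm0.05$ to the real and imaginary parts of $d_1(m_B)$ and $d_2(m_B)$.

This allowance is an estimate and not a bound. Relative phases in the $D$ amplitudes would increase it, while the smaller coupling at $m_b$ would reduce it. It does exceed the expected size of the identified contributions. The one-loop and twist-three spectator terms in the $B\to\pi\pi$ tree amplitudes are each below $0.1$ in these units \cite{BHL}, and only their residual SU(3) breaking enters $d_n$. We leave both inside the allowance.

We turn to the numerical evaluation at the $B$ mass. The vertex coefficients are known to two loops \cite{Bell,BHL}. For three colors and five flavors, Eq.~(28) of \cite{Bell} reads
\begin{align}
v_1&=C_2+\frac{2z}{9}\Big[C_1V+z\,(C_1V_1+C_2V_2)\Big]~,\nonumber\\
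v_2&=C_a+\frac{2z}{9}\Big[C_bV-6C_1+z\Big(C_bV_1+C_aV_2+6C_2V-\frac{197}{6}C_1\Big)\Big]~.\label{v}
\end{align}
Here $z=\alpha_s/4\pi$, $C_a=4C_1/9+C_2/3$ and $C_b=2C_2-C_1/3$, and $C_1$ and $C_2$ multiply the color octet and color singlet operators. At $\mu=m_b=4.8$ GeV we use $C_1=-0.257$, $C_2=1.009$ \cite{Wilson} and $\alpha_s=0.215$. Table 1 lists the integrals $V$, $V_1$, $V_2$ and the resulting coefficients.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $1$ & $a_1^{M'}$ & $a_2^{M'}$\\
\hline\hline
$V$ & $-22.5-9.425i$ & $5.5-9.425i$ & $-1.05$\\
$V_1$ & $-178-349i$ & $661-119i$ & $-85-63i$\\
$V_2$ & $322+321i$ & $-213+154i$ & $4-34i$\\
\hline
$v_1$ & $1.055+0.036i$ & $-0.030+0.021i$ & $0.003-0.001i$\\
$v_2$ & $0.020-0.122i$ & $0.133-0.093i$ & $-0.020-0.009i$\\
\hline
\end{tabular}
\end{center}
\begin{quote}{\bf Table 1.} Expansion in the Gegenbauer moments of the emitted meson. The first three rows are from Eq.~(37) of \cite{Bell}, for $\mu=m_b$ and $m_c/m_b=0.3$. The last two follow from (\ref{v}).
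\end{quote}

Lattice QCD gives $a_1^K=0.0525$, $a_2^K=0.106$ and $a_2^\pi=0.116$ at 2 GeV \cite{RQCD}. Leading order evolution to $m_b$ turns these into $0.046$, $0.085$ and $0.093$, so that
\begin{equation}
\begin{aligned}
v_1^\pi&=1.055+0.036i~,&\qquad v_2^\pi&=0.018-0.123i~,\\
v_1^K&=1.054+0.037i~,& v_2^K&=0.024-0.127i~.
\end{aligned}
\end{equation}

The other hadronic inputs are $f_\pi=130.2$ MeV and $f_K/f_\pi=1.1934$ \cite{FLAG}, and
\begin{equation}
F_0^{BK}(0)=0.332\pm0.012~,\qquad{\cal F}\equiv|V_{ub}|F_0^{B\pi}(0)=(9.2\pm0.4)\times10^{-4}~.
\end{equation}
The first number is a lattice result \cite{HPQCD}. The second comes from the $B\to\pi\ell\nu$ spectrum \cite{SL}, and we have enlarged its error to allow for the choice of parametrization. From the global CKM fit \cite{PDG} we take $|V_{ub}|=(3.73\pm0.09)\times10^{-3}$, $|V_{tb}V_{ts}|=0.0411\pm0.0007$ and $|V_{us}|=0.225$. Then $F_0^{BK}(0)/F_0^{B\pi}(0)=1.35\pm0.08$, in agreement with the light-cone sum rule value $1.38^{+0.11}_{-0.10}$ \cite{DM}.

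Using a scalar pole at 5.8 GeV for the small shift in $q^2$, and the moments at 2 GeV in $\rho_S$, we find
\begin{equation}\label{Nnum}
\begin{gathered}
\rho_1=1.202~,\qquad\rho_2=1.335~,\qquad\rho_S=1.239~,\\
N_1=-0.039-0.012i~,\qquad N_2=0.108+0.003i~.
\end{gathered}
\end{equation}

The modulus of $x_0$ follows from the familiar comparison of hadronic and semileptonic rates \cite{Bj,BHL},
\begin{equation}\label{BR}
\begin{split}
{\cal B}(B^+\to\pi^+\pi^0)&=\frac{\tau_{B^+}G_F^2\,p_\pi}{32\pi m_B^2}\,|V_{ud}|^2f_\pi^2\,(m_B^2-m_\pi^2)^2\,{\cal F}^2|x_0|^2\\
&=3.37\times10^{-6}\,|x_0|^2~.
\end{split}
\end{equation}
The measured value $(5.31\pm0.26)\times10^{-6}$ \cite{PDG} gives $|x_0|=1.256\pm0.063$.

The phase $\theta$ of $x_0$ is not measured, but the size of the symmetry breaking hardly depends on it. For $d_n=0$ and central inputs,
\begin{equation}
\left|\frac{R_2}{R_1}-1\right|=\frac{|N_2-N_1|}{|\rho_Sx_0+N_1|}
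\end{equation}
lies between $0.093$ and $0.098$ for every $\theta$. We take $\theta=-3^\circ$, as calculated in \cite{BHL}, and vary it by $\pm15^\circ$. For central inputs the sum rules then give
\begin{equation}\label{ratio}
\frac{R_2}{R_1}=\frac{1.662-0.078i+d_2}{1.515-0.093i+d_1}~.
\end{equation}

Differentiating (\ref{SR}), one finds $|R_2/R_1|\propto\rho_2^{\,0.82}|x_0|^{-0.09}$ near this point. Since $\rho_2\propto F_0^{BK}(0)|V_{ub}|/{\cal F}$ and $|x_0|\propto{\cal B}^{1/2}/{\cal F}$,
\begin{equation}\label{scal}
|R_2/R_1|\propto\big[F_0^{BK}(0)\,|V_{ub}|\big]^{0.82}\,{\cal F}^{-0.73}\,{\cal B}^{-0.045}~.
\end{equation}
Eqs.~(\ref{ratio}) and (\ref{scal}) give the main errors in Table 2. Those from the decay constants and Gegenbauer moments are negligible.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & $|R_2/R_1|$ & $\delta_+|R_2/R_1|$\\
\hline\hline
Central value & 1.096 & 0.70\\
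\hline
$F_0^{BK}(0)$ & 0.033 & 0.021\\
${\cal F}$ & 0.035 & 0.022\\
$|V_{ub}|$ & 0.022 & 0.003\\
$|V_{ts}|$ & $-$ & 0.012\\
${\cal B}(B^+\to\pi^+\pi^0)$ & 0.002 & 0.002\\
\hline
Phase $\theta$ & 0.007 & 0.004\\
Higher orders in $v_n$ & 0.009 & 0.006\\
Remainders $d_1$, $d_2$ & 0.049 & 0.031\\
\hline
\end{tabular}
\end{center}
\begin{quote}{\bf Table 2.} Errors from the inputs (middle block) and from theory (lower block). The higher order error is the full shift caused by dropping the two-loop terms in (\ref{v}).
\end{quote}

Adding the input errors and the theory errors separately in quadrature, we obtain
\begin{equation}\label{result}
\begin{gathered}
|R_1|=1.21\pm0.01\pm0.04~,\qquad|R_2|=1.32\pm0.07\pm0.04~,\\
|R_2/R_1|=1.10\pm0.05\pm0.05~,\qquad\arg(R_2/R_1)=(1\pm3)^\circ~.
\end{gathered}
\end{equation}
The total error on the ratio, $0.07$, is a quarter of that used in \cite{Malami} and less than a third of that found in \cite{BJ2,FJPZ}. Much of this gain comes from the form factor input, as foreseen in \cite{FJPZ}. The sum rules add the two-loop terms, remove $\lambda_B$, and confine the uncalculated dynamics to $d_n$ and $\theta$.

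A reduction of $R_2/R_1$ by 10--15\%, as estimated in \cite{GP}, is now disfavored. That estimate used $F_0^{BK}(0)/F_0^{B\pi}(0)=1.01$, for which (\ref{SR}) would give $0.87$.

In a comparison with $B\to K\pi$ data, the terms omitted from (\ref{NR}) must be restored. Ref.~\cite{FJPZ} finds $|R_q|=0.91$ for a form factor ratio of $1.2$, where (\ref{SR}) gives $|R_2/R_1|=1.00$. This suggests that the omitted electroweak terms lower the EWP amplitude by a little under 10\%.

We end with a consequence of (\ref{scal}). The quantity probed in $B\to K\pi$ is the product $\delta_+R_2/R_1$, and it is usual to assign independent errors to its two factors. They are in fact strongly anticorrelated through $|V_{ub}|$. The first factor scales as $|V_{ub}|^{-1}$ and the second as $|V_{ub}|^{0.82}$. With $\alpha=1/129$, Eq.~(\ref{delta}) gives $\delta_+=0.64$, and
\begin{equation}
\delta_+|R_2/R_1|=(0.70\pm0.03\pm0.03)\left(\frac{3.73\times10^{-3}}{|V_{ub}|}\right)^{0.18}~.
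\end{equation}
The reason is that the tree amplitude is measured in $B^+\to\pi^+\pi^0$ together with its CKM factor, while the EWP amplitude is mostly fixed by $|V_{ts}|f_\pi F_0^{BK}(0)$. A 10\% shift in $|V_{ub}|$, about the gap between its exclusive and inclusive determinations, changes the product by less than 2\%. The test of electroweak penguins in $B\to K\pi$ need not wait for that discrepancy to be resolved.

\end{document}
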